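# Testing 1-planarity below the maximum density: a linear kernel and tight bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 1-planar graph on $n\ge3$ vertices has at most $4n-8$ edges, and Brandenburg showed that the graphs attaining this bound can be recognized in linear time. We show that 1-planarity of a graph with $4n-8-k$ edges can be decided, and a drawing found, in time $O(n)+2^{O(k/\log k)}$. The dependence on $k$ is optimal under the Exponential Time Hypothesis. The proof gives a linear-time kernel with $O(k)$ vertices. It also improves the running time for general 1-planarity testing from $2^{O(n)}$ to $2^{O(n/\log n)}$, which is optimal under the same hypothesis.

## 1. Introduction

A graph is *1-planar* if it can be drawn with at most one crossing on each edge. The *deficit* of a graph with $n\ge 3$ vertices and $m$ edges is
$$k=4n-8-m.$$
Every 1-planar graph has $k\ge0$, and those with $k=0$ are called *optimal*.

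### Previous results

Testing 1-planarity is NP-complete [17, 18]. Brandenburg [8] solved the case $k=0$ in linear time. Linear-time algorithms were later found for two other extremal classes: optimal NIC-planar graphs [2] and simple optimal 2-planar graphs [15]. Triangulated 1-planar graphs can be recognized in time $O(n^3)$ [12], and maximal ones in time $O(n^5)$ [9].

Fixed-parameter algorithms are known for vertex cover number, treedepth and cyclomatic number [3, 14, 16], and for treewidth when the types of crossings are restricted [11]. All these parameters are unbounded already when $k=0$. To my knowledge, no linear-time algorithm was known even for $k=1$, and the problem was not known to be fixed-parameter tractable in $k$. The best bound I know for arbitrary graphs is $2^{O(n)}$, due to Bannister, Cabello and Eppstein [3].

### New results

In running times, $\log k$ means $\log(k+2)$.

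**Theorem 1.** A deterministic algorithm decides whether an $n$-vertex graph of deficit $k\ge0$ is 1-planar, and finds a 1-planar drawing if one exists, in time
$$O(n)+2^{O(k/\log k)}.$$

The hidden constants are absolute, and the case $k=0$ is Brandenburg's linear-time bound. The time remains **linear for all $k\le\delta\log n\log\log n$**, for some constant $\delta>0$. It is polynomial whenever $k=O(\log n\log\log n)$. Theorem 1 follows at once from the next two theorems.

**Theorem 2.** Given a graph $G$ of deficit $k\ge0$, in time $O(n)$ one can either conclude that $G$ is not 1-planar, or compute a graph $G'$ with deficit $k$ and $O(k+1)$ vertices that is 1-planar if and only if $G$ is. A 1-planar drawing of $G'$ yields one of $G$ in time $O(n)$.

**Theorem 3.** For any $n$-vertex graph, 1-planarity can be decided, and a drawing found, in time $2^{O(n/\log n)}$.

These bounds are tight under the Exponential Time Hypothesis (ETH).

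**Theorem 4.** Unless ETH fails, 1-planarity cannot be decided in time $2^{o(n/\log n)}$ or in time $2^{o(k/\log k)}n^{O(1)}$, and it has no polynomial-time kernel with $o(k)$ vertices.

### Method

Brandenburg's algorithm relies on the essential uniqueness of drawings of optimal graphs, proved by Schumacher [22] and Suzuki [23]. For $k>0$ this is not available. We prove a local substitute (Lemma 6): deep inside any disc that looks like part of an optimal graph, the crossings are forced in every drawing, whatever the rest of the graph is.

Such discs can be shrunk by operations like those in [10, 22, 23]. Parts of small treewidth are shrunk by protrusion replacement, in the spirit of [1, 4]. The result is one finite table of reduction rules, independent of $n$ and $k$. We prove that the table exists without listing it. Its size is very large, and no practical efficiency is claimed.

## 2. Drawings and the deficit

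Graphs are simple unless called multigraphs. A *drawing* is a 1-planar drawing on the sphere. A crossing of two edges with a common end can be removed by exchanging their initial segments. We therefore assume that crossing edges are disjoint. In particular, every triangle is drawn as a simple closed curve.

The *crossing set* of a drawing is its set of crossing pairs. The *flanks* of a crossing $\{ac,bd\}$ are the vertex pairs $ab,bc,cd,da$. A flank that is an edge can be redrawn, uncrossed, alongside two halves of the crossing edges. This deletes from the crossing set the pair containing that flank, if there is one, and changes no other pair.

Let $M$ be a set of pairs of edges of $G$, with no edge in two pairs. Form $G^M$ by replacing each pair $\{ac,bd\}$ with a new wheel with rim $a'b'c'd'$ and the four edges $aa',bb',cc',dd'$. If $M$ is a crossing set, then $G^M$ is planar. Conversely, a wheel has a unique embedding, so an embedding of $G^M$ gives a drawing of $G$ whose crossings are the pairs in $M$. Pairs with a common end are then discarded as above. Thus a drawing can be recovered from its crossing set in linear time by a planarity algorithm.

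**Lemma 5.** Fix a drawing of a graph $G$ with $n\ge3$ vertices and deficit $k$. Then $k\ge0$, and the following hold.

(a) At most $3k$ edges are neither crossed nor flanks.

(b) There is a connected plane multigraph $Q$ on $V(G)$ with at least $n-2$ faces, each bounded by a 3-cycle or a 4-cycle, such that $G$ arises from $Q$ by adding both diagonals of every quadrangular face and deleting some edges of $Q$, called *virtual*. Call a face *good* if it is a quadrangle without virtual edges, and *bad* otherwise. At most $2k$ faces are bad.

*Proof.* Surround each crossing closely by a quadrangle of four virtual edges, and remove the two crossing edges. Outside these quadrangles, add virtual edges until the multigraph is connected and every other face has length at most three. No loops are needed: in a facial walk $v_1v_2v_3v_4\dots$, planarity gives $v_1\ne v_3$ or $v_2\ne v_4$. While there is a face of length two, delete a virtual edge from it. Call the result $Q$.

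Suppose $Q$ has $f_3$ triangular faces, $f_4$ quadrangular faces and $h$ virtual edges. Euler's formula gives $f_3+2f_4=2n-4$ and $|E(Q)|=3n-6-f_4$. Hence $m=3n-6+f_4-h$, and so
$$k=f_3/2+h.$$
There are at most $f_3+2h=2k$ bad faces. An edge as in (a) lies between two triangles, so there are at most $3f_3/2\le3k$ such edges. ∎

## 3. Local rigidity

A *patch* is a simple graph $P$ presented in a closed disc as follows. Its *black* edges form a plane graph in which a cycle bounds the disc and every inner face is bounded by a 4-cycle. Its *red* edges are the two diagonals of every inner face.

An inner face together with its diagonals is a *kite*, and we list its corners in cyclic order. The black graph is bipartite, and red edges join vertices of the same class.

The *depth* of a vertex is its distance in $P$ from the boundary cycle. The depth of a subgraph is the least depth of its vertices. Vertices of positive depth are *interior*. An interior vertex with exactly three black edges is *cubic*.

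We use four facts. The first two follow directly from simplicity.

**(P1)** Two kites share at most two vertices, and the ends of a red edge lie together in only one kite. A black edge with an interior end lies in two kites, so its ends have at least four common neighbours.

**(P2)** The neighbours of an interior vertex $z$ form a black cycle $x_1y_1x_2y_2\dots$ of length at least six, called its *link*. The kites at $z$ are $zx_iy_ix_{i+1}$.

**(P3)** Deleting at most three interior vertices leaves $P$ connected.

To see this, let $X$ be a minimal separator of this kind and let $x\in X$. Each kite meets exactly one component of $P-X$, and $x$ has neighbours in every component. Going around $x$, the component changes at least twice, each time at a black edge from $x$ to another vertex of $X$. Hence $X$ spans a black triangle, contradicting bipartiteness.

**(P4)** No interior vertex has only cubic neighbours.

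Suppose $z$ does. The third kite at $x_i$ has the form $y_{i-1}x_iy_ie_i$. Since $y_i$ is cubic, $e_i=e_{i+1}$ for all $i$. These kites and the kites at $z$ then form a sphere, which is impossible in a disc.

**Lemma 6 (rigidity).** In every drawing of a patch $P$, the two diagonals of each kite of depth at least 7 cross each other.

*Proof.* Fix any drawing of the abstract graph $P$. Kites, colours and depths refer to the given presentation. Crossings and sides of curves refer to the fixed drawing.

A *cut edge* of a triangle $T$ is an edge vertex-disjoint from $T$ that crosses $T$. There are at most three. We say that $T$ *traps* $y$ if $y$ is the only vertex on one side of $T$, is adjacent to all three vertices of $T$, and is incident with three cut edges. A trapped vertex has degree six.

**Step 1.** *Let $T$ be a triangle in a kite, with a cut edge $e$. If $T$ and $e$ have depth at least 2, then $T$ traps an end of $e$.*

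Write $T=abc$, in the kite $abcd$. By (P1), every kite with two vertices in $T$ contains $b$.

Every edge $f$ disjoint from $T$ lies in a triangle disjoint from $T$. Indeed, take a kite containing $f$. We are done unless it consists of $f$ and one of $ab,bc$. In that case $f$ is black and has interior ends. Its second kite avoids $b$ by (P1), and so has at most one vertex in $T$.

Disjoint triangles cross an even number of times. So every cut edge lies in a triangle with a second cut edge. The cut edges form a bipartite graph, and therefore form a star with two or three edges, or a path with three edges.

We need the following observation.

> (†) Let $yv,yw$ be cut edges such that $vw$ is an edge. Let $A$ be the set of vertices on the same side of $T$ as $y$. Then no connected subset of $A-y$ is adjacent to all three vertices of $T$.

To prove it, name the vertices of $T$ so that $yv$ crosses $t_0t_1$ and $yw$ crosses $t_0t_2$. The triangle $yvw$ then separates $t_0$ from $t_1$.

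No edge incident with $T$ crosses $T$. Such an edge would start at $t_0$ and cross $t_1t_2$, and these two edges would contain a curve from $t_0$ to $t_1$ avoiding the triangle $yvw$. Hence all edges within $A$, and all edges from $A$ to $T$, stay in one closed disc bounded by $T$.

The edges $yv$ and $yw$ contain an arc across this disc that separates $t_0$ from $t_1,t_2$. Nothing else can cross that arc. This proves (†).

Suppose the cut edges form a star with centre $y$. Then $y$ is an end of $e$. By (†), a component of $P[A-y]$ would have at most three neighbours, all in $T\cup\{y\}$. This contradicts (P3), so $A=\{y\}$. Since $y$ has degree at least six, it is trapped.

Suppose instead that the cut edges form a path $u_1u_2u_3u_4$. Then $u_1u_2u_3$ and $u_2u_3u_4$ are triangles, and $u_2,u_3$ are interior vertices on opposite sides of $T$. Applying (†) to both shows that no vertex other than $u_2,u_3$ is adjacent to all of $T$. By symmetry we may assume $d=u_3$.

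The link of $d$ minus $T$ is a black path containing $u_1$ and $u_2$. It must contain a cut edge, which can only be $u_1u_2$. So $u_1u_2$ is black, and its ends have at least four common neighbours by (P1). However, at most two common neighbours lie in $T$. A common neighbour outside $T$ is joined to $u_1$ or $u_2$ by a cut edge, so it is $u_3$. This contradiction completes Step 1.

**Step 2.** *If a triangle $T$ of a kite $K$ of depth at least 4 traps $y$, then $y$ is the fourth vertex $d$ of $K$.*

Suppose $y\ne d$. Every edge of $T$ is crossed by an edge at $y$, so no two edges of $K$ cross. Thus $K$ divides the sphere into four triangular regions. Call a region *occupied* if it contains a vertex trapped by its boundary. The region containing $y$ is occupied.

Suppose $z$ occupies a region, and its edge $zu$ enters another region $R$. Then $u$ is either the corner of $R$ opposite the crossed edge, or a vertex inside $R$. In the second case, Step 1 shows that the boundary of $R$ traps $z$ or $u$. It does not trap $z$, which shares its side with a vertex of $K$. So in that case $R$ is occupied.

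At most one of the three cut edges at $y$ ends at $d$. Hence at least three regions are occupied. They send three edges into the fourth region, one through each of its boundary edges. Two such edges ending at the respective opposite corners would cross each other. So the fourth region is occupied too.

Now $P$ has only eight vertices, all within distance one of $K$. This contradicts the depth of $K$.

**Step 3.** *No triangle of a kite of depth at least 6 traps a vertex.*

Call $(K,d)$ *flipped* if $d$ is a corner of the kite $K$ and $K-d$ traps $d$. If $d$ is interior, it is then cubic.

Flips propagate as follows. Let $(K,d)$ be flipped, let $cd$ be a black edge of $K$, and let $K'=dcuv$ be the other kite on $cd$. Suppose both kites have depth at least 4. The edges $du,dv$ cross $K-d$, so an edge of $K-d$ is a cut edge of $duv$. By Steps 1 and 2, $(K',c)$ is flipped.

If Step 3 fails, Step 2 gives a flipped pair $(K,d)$ with $K$ of depth at least 6. Let $z$ be the corner opposite $d$. Write $K_i=zx_iy_ix_{i+1}$ for the kites at $z$, with $(K,d)=(K_1,y_1)$. Every kite containing a neighbour of $z$ has depth at least 4.

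Suppose $(K_i,y_i)$ is flipped. Then so is $(K',x_{i+1})$, where $K'$ is the other kite on $y_ix_{i+1}$. Thus $x_{i+1}$ is cubic, and $K'$ also contains the black edge $x_{i+1}y_{i+1}$. Propagating across this edge shows that $(K_{i+1},y_{i+1})$ is flipped. By induction all neighbours of $z$ are cubic, contradicting (P4).

**Step 4.** Let $K=abcd$ have depth at least 7. By Steps 1 and 3, no triangle in a kite of depth at least 6 has a cut edge of depth at least 2.

If $ab$ crossed $cd$, then $cd$ would be such a cut edge for a triangle $abu$ in the other kite on $ab$. Likewise $bc$ does not cross $da$.

Suppose no two edges of $K$ cross. Let $Y$ be the set of vertices outside $K$ with a neighbour in $K$. This set is connected: the link of each corner minus $K$ is a path, and the paths of consecutive corners meet. Take $u\in Y$. It lies in one of the four regions of $K$, whose boundary $T$ separates $u$ from the fourth corner. A path from that corner to $u$ through $Y$ contains a cut edge of $T$ of depth at least 6, a contradiction.

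The only remaining possibility is that $ac$ crosses $bd$. ∎

## 4. Two kinds of reduction

A *piece* is a graph with at least three vertices and an ordered list of pairwise nonadjacent *terminals*. If $H$ is a graph sharing exactly the terminals with a piece $F$, we write $F\oplus H$ for their union.

A *reduction* of $F$ is a piece $F'$ with the same terminals, the same deficit and fewer vertices, such that the following hold for every $H$.

* $F\oplus H$ is 1-planar if and only if $F'\oplus H$ is.
* A crossing set of $F'\oplus H$ can be turned into one of $F\oplus H$ in time depending only on $F$ and $F'$.

Here a crossing set is stored by giving each edge a pointer to its partner.

### 4.1 Deep patches

**Lemma 7.** If a patch has a vertex of depth at least 9, then there is a patch with fewer vertices, the same boundary cycle, and no new edge between boundary vertices.

*Proof.* All arguments here concern the given presentation. Call a black 4-cycle *thick* if it does not bound a kite. By bipartiteness, it then encloses a vertex.

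*Case 1: there is a thick cycle $Z=abcd$ of depth at least 5.* If neither $ac$ nor $bd$ is an edge drawn outside $Z$, replace the inside of $Z$ by one kite.

Otherwise, say $ac$ is a diagonal of a kite $axcy$ outside $Z$. There are three or four black paths of length two from $a$ to $c$ through $b,d,x,y$. The outer boundary of their union is a thick cycle that encloses more vertices than $Z$. Its depth is smaller by at most one. Repeat the argument with this cycle.

After at most four enlargements, either we have succeeded, or we have a black 4-cycle of positive depth enclosing at least five vertices. Replace its inside by a new 4-cycle joined to it by a matching, and make the five resulting faces kites.

*Case 2: some kite $abcd$ of positive depth has a diagonal $ac$ whose ends have no common neighbours except $b,d$.* Delete both diagonals and collapse the face, identifying $a$ with $c$, $ab$ with $cb$, and $ad$ with $cd$. The result is simple and is the required patch.

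Suppose neither case applies. We derive a contradiction, starting from the following fact.

> (∗) If $aw$ is red and $a$ has depth at least 6, then every common black neighbour of $a$ and $w$ lies in the kite of $aw$.

Indeed, any other common black neighbour would form a thick cycle of depth at least 5 with three corners of that kite.

*Every kite $K=abcd$ of depth at least 6 has a black edge with two cubic ends.* Since Case 2 fails, $a,c$ have a common neighbour $w\notin K$, and $b,d$ have a common neighbour $w'\notin K$. By (∗) and bipartiteness, the triangles $acw$ and $bdw'$ are red and disjoint. They cross in $K$, so they cross again.

By symmetry assume that $cw$ crosses $dw'$, so that $cdww'$ is a kite. Then $d$ is a common black neighbour of $a$ and $w$, and by (∗) it lies in the kite of $aw$. The three angles $adc$, $cdw$, $wda$ close up around $d$, so $d$ is cubic. The same argument with $bw'$ shows that $c$ is cubic.

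*No kite of depth at least 6 has four cubic corners.* Otherwise their third black neighbours would form a thick cycle of depth at least 5.

Consequently there is a non-cubic vertex $z$ of depth at least 8. All kites containing a neighbour of $z$ have depth at least 6. Use the notation of (P2). Each kite at $z$ has a black edge with two cubic ends, so every $y_i$ is cubic and some $x_i$ is cubic.

If $x_i$ is cubic, its third kite is $y_{i-1}x_iy_ie$, where $e$ is not cubic. The third kite at $y_i$ has $e$ and $x_{i+1}$ as opposite corners. It has a black edge with two cubic ends, so $x_{i+1}$ is cubic. Thus all neighbours of $z$ are cubic, contradicting (P4). ∎

**Lemma 8.** Let a piece $F$ contain a patch $P$ whose interior vertices are non-terminals and have no edges outside $P$. Suppose $P$ has a black cycle $C$ of depth at least 7 that has no black chord inside it and encloses a vertex at distance at least 9 from $C$. Then $F$ has a reduction.

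*Proof.* Apply Lemma 7 to the patch bounded by $C$. This changes $P$ to a patch $P'$ and $F$ to a smaller piece $F'$. In both $P$ and $P'$, the kites inside $C$ have depth at least 7, and $C$ has no black chord inside it.

By Euler's formula, a patch with $i$ interior vertices and boundary length $\ell$ has $4i+5\ell/2-4$ edges. So the deficit is unchanged.

Take a drawing of either $F\oplus H$ or $F'\oplus H$. By Lemma 6, the diagonals of every kite inside $C$ cross. The black edges of these kites are flanks, and we redraw them uncrossed.

Regard the crossings of these kites as vertices. Together with the vertices enclosed by $C$ in the patch, they span a connected subgraph, because $C$ has no inner black chord. All edges incident with this subgraph are now uncrossed. Contract it to a single vertex and delete loops and parallel edges. This gives an uncrossed wheel with rim $C$, whose hub has no other edges.

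The spokes leave the hub in the cyclic order of $C$. Redraw each edge of $C$ alongside two consecutive spokes, and delete the hub. Now $C$ bounds an empty disc, into which we insert the other filling.

To update the crossing set, delete all pairs containing an edge of the old filling or of $C$, and add the pairs of diagonals of the new filling. ∎

### 4.2 Large pieces with few terminals and small deficit

Planarity is definable in monadic second-order logic, so it has *finite index* [13]. This means that, for each $\ell$, the graphs with $\ell$ ordered terminals fall into finitely many *planarity classes*, such that replacing $J$ by another member of its class never changes whether $J\oplus H$ is planar.

The next lemma transfers this to 1-planarity. The key point is that the deficit of $F$ bounds the number of crossings needed between $F$ and $H$.

**Lemma 9.** For every $t$ there is $g(t)\ge3$ such that every 1-planar piece with at most $t$ terminals, deficit at most $t$, and more than $g(t)$ vertices has a reduction.

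*Proof.* An *opening of order $j$* of $F$ is obtained as follows. Replace some pairs of edges by wheels, as in Section 2. Then choose $j$ further edges $u_iv_i$ of $F$, and replace each by two pendant edges $u_iu_i'$ and $v_iv_i'$. The vertices $u_i',v_i'$ become additional terminals.

The *type* of $F$ records its number of terminals, its deficit and, for each $j\le3t$, the set of planarity classes of its openings of order $j$. The pieces under consideration have finitely many types. Choose a smallest piece of each type, and let $g(t)$ be the largest number of vertices among the chosen pieces.

Let $F_1,F_2$ have the same type, and take a drawing of $F_1\oplus H$. While some crossed edge of $F_1$ is a flank of a crossing within $F_1$, redraw it uncrossed. Let $M$ be the resulting crossing set. By Lemma 5(a), applied to the subdrawing of $F_1$, the number $j$ of edges of $F_1$ crossed by $H$ is at most $3t$.

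Therefore
$$(F_1\oplus H)^M=J_1\oplus H^*,$$
where $J_1$ is an opening of $F_1$ of order $j$, and $H^*$ contains the wheels of all crossings that involve $H$.

The piece $F_2$ has an opening $J_2$ in the same planarity class. The graph $J_2\oplus H^*$ is planar and has the form $(F_2\oplus H)^{M'}$. So $F_2\oplus H$ is 1-planar. The argument is symmetric in $F_1,F_2$.

The new crossing set is computed by deleting the pairs that contain the redrawn flanks, looking up $J_2$ from $J_1$ in a finite table, and discarding new pairs with a common end. Only pairs containing edges of the two pieces are touched. Hence the chosen piece of the type of $F$ is a reduction of $F$. ∎

## 5. The linear kernel

For a connected vertex set $S$ of $G$, let $G_S$ be the piece formed by all edges with an end in $S$. Its terminals are the neighbours of $S$ outside $S$.

**Lemma 10.** There is a constant $c_0$ with the following property. Every 1-planar graph $G$ with deficit $k$ and at least $c_0(k+1)$ vertices has a connected set $S$ such that $G_S$ has at most $c_0$ vertices and has a reduction.

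*Proof.* We use three standard results.

1. A *nest* consists of 18 disjoint cycles $C_0,\dots,C_{17}$ bounding nested discs, with $C_0$ outermost. There is a constant $\omega$ such that every plane graph of treewidth at least $\omega$ contains three nests whose outer discs are disjoint. Indeed, the grid theorem [21] gives a large subdivided wall, and we take concentric cycles around three distant inner bricks.
2. The treewidths of a connected plane graph and its dual differ by at most one [7].
3. For every $\varepsilon>0$ there is $r$ such that every planar multigraph with $N$ vertices and maximum degree at most four can be split into components with at most $r$ vertices by deleting at most $\varepsilon N$ edges [19].

Put $\beta=8(\omega+1)$, $t=5\beta^2$ and $g=g(t)$. Choose $\varepsilon>0$ so that
$$\frac1{64(\omega+1)\varepsilon}-\frac14>(2\beta^2+1)g. \tag{1}$$
Take $r$ from result 3, and put $s=8r$.

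Let $Q$ be given by Lemma 5, with $N$ faces and dual $Q^*$. For large $c_0$ we have $N\ge2ks$ and $N>r+4rs$. For a set $U$ of faces, let $\partial U$ be the set of edges with exactly one incident face in $U$. The *holes* of $U$ are the components of $Q^*-U$.

**Finding a suitable set of faces.** Apply result 3 to $Q^*$, and call the components *cells*. Give each good face weight 1 and each bad face weight $s$. The total weight is at most $2N$. A set of faces is *heavy* if its weight is at least $s$. We discard three kinds of cells.

* Cells containing a bad face. Together they have at most $2kr\le N/8$ faces.
* Cells $U$ with $|\partial U|>8\varepsilon|U|$. Together they have at most $N/4$ faces, since the sum of $|\partial U|$ over all cells is at most $2\varepsilon N$.
* Cells with at least three heavy holes. Together they have at most $N/4$ faces, as we now show.

Contract the cells in $Q^*$ and take a depth-first search tree. Each hole of a cell that avoids the root is the subtree of one of its children. So a cell with three heavy holes has two children with heavy subtrees. The nodes with heavy subtrees form a rooted tree with at most $2N/s$ leaves. Hence there are at most $2N/s$ cells of the third kind, and they contain at most $2Nr/s=N/4$ faces.

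Some cell remains. Add to it all its holes that are not heavy. There are at most $4r$ of these, each consisting of fewer than $s$ faces, all good. We obtain a set $U$ of good faces, connected in $Q^*$, with at most two holes and with
$$|U|\le r+4rs,\qquad 0<|\partial U|\le8\varepsilon|U|.$$
Let $Q_U$ be the union of the boundaries of these faces. It is a connected subgraph of $G$. In both cases below, $G_S$ will use only vertices of $Q_U$, so its size is bounded by a constant.

**Case A: $Q_U$ has treewidth at least $\omega$.** Take three nests in $Q_U$ with disjoint outer discs. Each hole lies entirely on one side of any cycle of $Q_U$. So one nest has only faces of $U$ inside its cycle $C_0$.

In that nest, $C_1$ bounds a patch $P$ in $G$. Put $S=V(P)$. Among the black cycles of $P$ that use only vertices of $C_8$ and enclose $C_9$, choose $C$ with minimal inside. Then $C$ has depth at least 7 and has no black chord inside it. The vertices of $C_{17}$ are at distance at least 9 from $C$. So Lemma 8 applies to $G_S$.

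**Case B: $Q_U$ has treewidth less than $\omega$.** The graph $Q^*[U]$ is a subgraph of the dual of $Q_U$. It therefore has a rooted tree decomposition of width at most $\omega$.

For each face of $U$ incident with an edge of $\partial U$, mark a bag containing that face. Close the marked bags under least common ancestors, which at most doubles their number, and let $X$ be their union. Then
$$0<|X|\le16(\omega+1)\varepsilon|U|.$$

Each component of the unmarked part of the tree is adjacent to at most two marked bags. So each component of $Q^*[U]-X$ has at most $2(\omega+1)$ neighbours in $Q^*$. There are at most $4|X|$ such components, and the largest has at least $(|U|-|X|)/(4|X|)$ faces. By (1), this component $U'$ satisfies
$$|U'|>(2\beta^2+1)g,\qquad|\partial U'|\le\beta.$$

Let $B$ be the set of ends of edges in $\partial U'$. Then $|B|\le2\beta$, and at most $2\beta^2$ edges of $G$ have both ends in $B$. Delete from $Q^*[U']$ the duals of all edges with both ends in $B$. Some remaining component $W$ has more than $g$ faces. Every edge of $\partial W$ has both ends in $B$.

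Let $S$ consist of the vertices of faces in $W$ that are not in $B$. All faces around a vertex of $S$ belong to $W$. The set $S$ is connected, because each kite is a clique and the faces of $W$ are connected through edges with an end in $S$. Thus $G_S$ is the union of the kites of $W$, minus the edges within $B$.

Let $Q_W$ have $\nu$ vertices and $\mu$ edges. Then $2\mu=4|W|+|\partial W|$, and Euler's formula gives
$$|W|+2\le\nu\le2+\mu-|W|.$$
The union of the kites of $W$ therefore has deficit
$$4\nu-8-\mu-2|W|\le\tfrac32|\partial W|\le3\beta^2.$$
So $G_S$ has deficit at most $5\beta^2=t$, at most $t$ terminals, and more than $g$ vertices. Lemma 9 applies. ∎

**Proof of Theorem 2.** For each piece with at most $c_0$ vertices that has a reduction, fix one. Up to isomorphism this is a finite table, which we build into the algorithm. Call a connected set $S$ a *match* if $G_S$ is in the table.

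Whether $S$ is a match depends only on the adjacency lists of its vertices, and all vertices in a match have degree less than $c_0$. So in constant time we can find a match containing a given vertex, or determine that none exists. It suffices to search to distance $c_0$ through vertices of degree less than $c_0$.

Start with all vertices in a queue. Repeatedly remove a vertex, skip it if it has been deleted, and otherwise look for a match containing it. If there is one, apply its reduction and enqueue all vertices of the new piece, including the terminals. With doubly linked adjacency lists this takes constant time.

At all times, every match contains a queued vertex. So no match remains when the queue is empty. Each reduction decreases the number of vertices, so the total time is $O(n)$.

The resulting graph $G'$ has deficit $k$ and is 1-planar exactly when $G$ is. If it has at least $c_0(k+1)$ vertices, Lemma 10 shows that it is not 1-planar, and we reject. Otherwise we output $G'$.

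Given a drawing of $G'$, undo the reductions in reverse order, updating the crossing set in constant time for each. Then recover a drawing of $G$ as in Section 2. ∎

## 6. A subexponential algorithm

We use separator recursion, as in [3]. We combine it with the idea of treating small isomorphic components as interchangeable, which Bodlaender, Nederlof and van der Zanden [5] used for subgraph problems.

**Proof of Theorem 3.** We solve the more general problem in which some edges are *solid* and may not be crossed. Instances of bounded size are solved by brute force. Instances with more than $4n$ edges are rejected.

**Guessing a separator.** Suppose a drawing exists. Turn its crossings into vertices and extend the result to a plane triangulation. By Miller's theorem [20], this triangulation has a simple cycle of length $O(\sqrt n)$ with at most $2n/3$ original vertices strictly on each side.

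Guess the crossings on this cycle, each a pair of disjoint non-solid edges. Replace each by a new vertex with four solid edges, obtaining a graph $G_1$. Also guess the cyclic sequence $S$ of vertices of the cycle. There are $2^{O(\sqrt n\log n)}$ guesses.

For any guess, a drawing of $G_1$ gives a drawing of $G$. For the correct guess, $G_1$ has a drawing that meets some simple closed curve exactly in $S$, in the guessed order.

**Splitting the instance.** A *bridge* is either an edge within $S$, or a component of $G_1-S$ together with its incident edges. Guess a partition of the bridges into two parts, each with at most $2n/3$ vertices outside $S$. For each part, recursively solve the instance consisting of:

* $S$ and the bridges of that part;
* a new hub joined to every vertex of $S$ by a solid edge;
* a new solid path of length two between each two consecutive vertices of $S$.

For the correct guesses both instances have drawings.

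Conversely, suppose both have drawings. In each, the solid subdivided wheel forces the spokes to leave the hub in the order of $S$, up to reflection. Delete the added rim paths and cut out a small disc around each hub. Glue the two drawings so that corresponding spokes meet, and contract the joined spokes. This gives a drawing of $G_1$.

**Counting partitions.** Put $\lambda=\lfloor\gamma\log n\rfloor$ for a small constant $\gamma>0$. Call a component of $G_1-S$ *small* if it has at most $\lambda$ vertices. Assume that $G_1$ has a drawing. Then there are $O(|S|)$ edges within $S$, and at most $n/\lambda$ components are not small.

There are $O(\lambda|S|)$ small components with at least three neighbours in $S$. To see this, take for each a spanning tree together with edges to three distinct neighbours. Each resulting tree has at most $\lambda+2$ edges, so it crosses at most $\lambda+2$ others. Thus at least a $1/(\lambda+3)$ fraction of the trees are mutually noncrossing. Turn their self-crossings into vertices, and contract each tree, apart from its three ends in $S$, to one vertex. This gives a simple planar bipartite graph in which all vertices outside $S$ have degree three. There are at most $2|S|$ such vertices.

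Similarly, only $O(\lambda|S|)$ different pairs occur as neighbourhoods of small components. For this, choose one component for each pair and contract a noncrossing subfamily to a simple planar graph on $S$.

Consider the small components with at most two neighbours. Call two of them equivalent if their bridges are isomorphic by a map that fixes the vertices in $S$ and preserves solid edges. There are $2^{O(j)}$ unlabelled planar graphs on at most $j$ vertices [24]. By planarizing, the same bound holds for 1-planar graphs with marked edges and at most two roots. So, for small $\gamma$, each neighbourhood supports at most $n^{1/4}$ classes. There are $O(n^{3/4}\log n)$ classes in total.

For each class, only the number of its members in the first part matters. Every other bridge has two choices. The number of partitions to try is therefore at most
$$2^{O(n/\lambda+\lambda\sqrt n)}\,(n+1)^{O(n^{3/4}\log n)}=2^{O(n/\log n)}.$$
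We compute the classes by brute force in time $\lambda!\,n^{O(1)}$, and discard any guess of $G_1$ and $S$ for which this bound fails.

For large $n$, each recursive instance has at most $3n/4$ vertices. Hence
$$T(n)\le2^{O(n/\log n)}\,T(3n/4),$$
which gives $T(n)=2^{O(n/\log n)}$. ∎

Applying Theorem 3 to the output of Theorem 2 proves **Theorem 1**.

## 7. The lower bound

An instance of String Crafting consists of a binary string $\sigma$ of length $L$ and binary strings $\tau_1,\dots,\tau_h$ of total length $L$. The question is whether the $\tau_i$ can be concatenated in some order so that every 1 lies in a position where $\sigma$ has a 1.

Bodlaender and van der Zanden [6, Theorem 1] proved that, under ETH, this problem has no $2^{o(L/\log L)}$-time algorithm, even when all $\tau_i$ are palindromes. We reduce from that case. The use of a frame of uncrossable edges follows Grigoriev and Bodlaender [17].

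**Proof of Theorem 4.** Assume $L\ge2$. We first build an instance with solid edges.

* For $0\le j\le L$, take a solid path $qy_jx_j$, called *leg $j$*. All legs share the vertex $q$.
* Add a vertex $p$ with solid edges to $x_0,x_L$, and a vertex $z$ with solid edges to $p,x_0,q,x_L$.
* For $1\le j\le L$, add a non-solid edge $x_{j-1}x_j$, called *upper rung $j$*. Add also a path of $1+\sigma(j)$ non-solid edges from $y_{j-1}$ to $y_j$, called *lower rung $j$*.
* For each $\tau_i$, add a solid path with one vertex for each letter. Join each such vertex $u$ to $p$ by a solid edge, and to $q$ by a new non-solid path $uu'q$. If its letter is 1, add another non-solid path $u'u''q$.

**From a solution to a drawing.** Draw the legs and rungs as a ladder between $p$ and $q$. Place the letter vertices between $p$ and the upper rungs, in the order of the solution. For the letter $u$ in position $j$, let $uu'$ cross upper rung $j$. Let the one or two paths from $u'$ to $q$ cross distinct edges of lower rung $j$.

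**From a drawing to a solution.** The solid subdivided wheel with hub $z$ has a face $\Phi$ bounded by $px_0y_0qy_Lx_L$. This is its only face containing both $p,q$, and its only face containing both $x_0,x_L$. So the rest of the graph lies in $\Phi$.

Let $Z_j$ be the cycle formed by legs $j-1,j$ and upper rung $j$, and let $I_j$ be the open disc it bounds in $\Phi$. At most one edge crosses $Z_j$. Consecutive legs that are not on $Z_j$ are joined by two rungs, so they lie on the same side of $Z_j$. Starting from legs $0$ and $L$, we see that no leg enters $I_j$. Hence the legs occur in their natural order around $q$, and the $L$ angles between them belong to $I_1,\dots,I_L$.

Each letter vertex $u$ is outside every $I_j$, since $pu$ is solid. The path $uu'q$ reaches $q$ inside some $I_j$, so it crosses upper rung $j$. There are $L$ such paths and $L$ upper rungs. This gives a bijection between letters and positions, and the upper rungs have no other crossings.

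The upper rungs therefore form a simple arc. It cuts $\Phi$ into an upper disc, incident with $p$, and a lower disc, which the legs divide into the $I_j$. Lower rung $j$ lies in $I_j$ and separates $q$ from upper rung $j$ there.

If $u$ has position $j$, then $uu'$ crosses upper rung $j$ and $u'q$ crosses lower rung $j$. If its letter is 1, the path $u'u''q$ must also cross that lower rung. The rung then has two edges, so $\sigma(j)=1$.

In the upper disc, consider the arcs from $p$ through the letter vertices to the upper rungs. They are disjoint except at $p$, and they cannot be crossed. So adjacent letter vertices have consecutive positions. Each $\tau_i$ therefore occupies an interval, either forwards or backwards. Since the strings are palindromes, we have a solution.

**Removing solid edges.** The graph $K_{2,2,2,2}$ is the cube with all face diagonals. It is 1-planar, edge-transitive, and has deficit zero. Extend each solid edge to its own copy of this graph, using six new vertices.

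A drawing in which the solid edges are uncrossed extends to these copies, each drawn alongside its solid edge. Conversely, take a drawing of the enlarged graph with the fewest crossings, so that no flank is crossed. By Lemma 5(a), every edge of a copy is either crossed within that copy or uncrossed. Deleting the new vertices thus leaves all solid edges uncrossed.

The final graph has $n=O(L)$ vertices and deficit $k\le4n=O(L)$. An algorithm with either running time in Theorem 4 would solve String Crafting in time $2^{o(L/\log L)}$. Finally, a kernel with $o(k)$ vertices, followed by Theorem 3, would give running time $2^{o(k/\log k)}+n^{O(1)}$. ∎

## References

1. S. Arnborg, B. Courcelle, A. Proskurowski, D. Seese. An algebraic theory of graph reduction. *J. ACM* 40 (1993).
2. C. Bachmaier, F. J. Brandenburg, K. Hanauer, D. Neuwirth, J. Reislhuber. NIC-planar graphs. arXiv:1701.04375.
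3. M. J. Bannister, S. Cabello, D. Eppstein. Parameterized complexity of 1-planarity. *J. Graph Algorithms Appl.* 22 (2018).
4. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) Kernelization. *J. ACM* 63 (2016).
5. H. L. Bodlaender, J. Nederlof, T. C. van der Zanden. Subexponential time algorithms for embedding H-minor free graphs. *ICALP* 2016.
6. H. L. Bodlaender, T. C. van der Zanden. Improved lower bounds for graph embedding problems. arXiv:1610.09130.
7. V. Bouchitté, F. Mazoit, I. Todinca. Chordal embeddings of planar graphs. *Discrete Math.* 273 (2003).
8. F. J. Brandenburg. Recognizing optimal 1-planar graphs in linear time. *Algorithmica* 80 (2018). arXiv:1602.08022.
9. F. J. Brandenburg. On 4-map graphs and 1-planar graphs and their recognition problem. arXiv:1509.03447.
10. G. Brinkmann, S. Greenberg, C. Greenhill, B. D. McKay, R. Thomas, P. Wollan. Generation of simple quadrangulations of the sphere. *Discrete Math.* 305 (2005).
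11. S. Cabello, A. Dobler, G. Fijavž, T. Hamm, M. H. Wagner. A dichotomy for 1-planarity with restricted crossing types parameterized by treewidth. arXiv:2511.14975.
12. Z.-Z. Chen, M. Grigni, C. H. Papadimitriou. Recognizing hole-free 4-map graphs in cubic time. *Algorithmica* 45 (2006).
13. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. Comput.* 85 (1990).
14. A. Firbas. The parameterized complexity of geometric 1-planarity. arXiv:2602.09978.
15. H. Förster, M. Kaufmann, C. N. Raftopoulou. Recognizing and embedding simple optimal 2-planar graphs. arXiv:2108.00665.
16. T. Gima, Y. Kobayashi, Y. Okada. Structural parameterizations of k-planarity. arXiv:2506.10717.
17. A. Grigoriev, H. L. Bodlaender. Algorithms for graphs embeddable with few crossings per edge. *Algorithmica* 49 (2007).
18. V. P. Korzhik, B. Mohar. Minimal obstructions for 1-immersions and hardness of 1-planarity testing. *J. Graph Theory* 72 (2013).
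19. R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9 (1980).
20. G. L. Miller. Finding small simple cycle separators for 2-connected planar graphs. *J. Comput. System Sci.* 32 (1986).
21. N. Robertson, P. D. Seymour. Graph minors V: Excluding a planar graph. *J. Combin. Theory Ser. B* 41 (1986).
22. H. Schumacher. Zur Struktur 1-planarer Graphen. *Math. Nachr.* 125 (1986).
23. Y. Suzuki. Re-embeddings of maximum 1-planar graphs. *SIAM J. Discrete Math.* 24 (2010).
24. G. Turán. On the succinct representation of graphs. *Discrete Appl. Math.* 8 (1984).
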